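\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink,noabbrev]{cleveref}

\numberwithin{equation}{section}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title[Toppling on Trees and the Ballot Conjecture]
{Toppling on Trees, Passes and the Ballot Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In labeled chip-firing on the infinite $k$-ary tree, $N = (k^\ell-1)/(k-1)$ chips start at the root and end up one to a vertex on the first $\ell$ levels, in an order that depends on the moves chosen. Musiker and Nguyen asked how many orders occur for $k=2$, and conjectured that each of them has a ballot property. Adapting the passes of Ayyer, Hathcock and Tetali to trees, we show that the number of orders is $N!\,e^{-\Theta(N)}$ for every fixed $k$. We also disprove the ballot conjecture for all $\ell \geq 5$. Finally, we prove that a weighted ballot inequality always holds, and that it is the only restriction on the outcome at large scales.
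\end{abstract}

\maketitle

\section{Introduction}

The final state of a chip-firing game does not depend on the order of the moves~\cite{BLS}. Hopkins, McConville and Propp~\cite{HMP} discovered that this can remain true when the chips carry labels: an even number of labeled chips placed at the origin of $\mathbb{Z}$ is always sorted by toppling. See~\cite{KL} for a second proof. Ayyer, Hathcock and Tetali~\cite{AHT} then determined which permutations with an extra chip get sorted. Their method is to group the topplings into \emph{passes}. A pass carries chips outwards and restores the chip counts in the middle, so that one can follow the labels from one pass to the next. The same method was used by Ayyer and B\'enyi~\cite{AB}.

Musiker and Nguyen~\cite{MN} moved the game to the infinite binary tree, with $N = 2^\ell-1$ chips at the root. There the outcome is no longer unique. They proved that the smallest and largest chips of each subtree end at its two bottom corners, and described the last moves of the game. They left open the problem of determining or bounding the number of outcomes. They also conjectured that in every outcome, and below every vertex, the $i$'th smallest chip of the left subtree is less than the $i$'th smallest chip of the right subtree. This is known as the \emph{ballot conjecture}.

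Inagaki, Khovanova and Luo~\cite{IKL} gave upper bounds for the number of outcomes, including one conditional on the ballot conjecture. Inagaki and Lin~\cite{IL} extended the model to $k$-ary trees, gave upper and lower bounds there, and asked which permutations and patterns can appear. To our knowledge, the best previous lower bound is exponential in $N$, whereas the upper bounds are of factorial size. For the binary tree, the outcomes have been listed by computer only for $\ell \leq 4$; see~\cite{IL}.

In this work, we close the gap between these bounds up to a factor exponential in $N$, and we settle the ballot conjecture in the negative. We then find the correct form of the conjecture and prove an asymptotic converse to it. Our main tool is a version of the passes of~\cite{AHT}. On the line, passes describe an outcome which is forced. On a tree, we use them to steer chips to prescribed places, by arranging that every pass returns the chips above a given level to where it found them. We do not obtain an exact formula for the number of outcomes.

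The article is organized as follows. In \cref{sec:topp}, we define the model and the passes, and state the main results. In \cref{sec:count}, we count outcomes. The counterexample and the weighted ballot inequality are in \cref{sec:ballot}, and the converse is proved in \cref{sec:large}.

\section{Toppling on trees}
\label{sec:topp}

Fix $k \geq 2$ and put $p = \floor{k/2}$. Consider the infinite rooted tree in which every vertex has $k$ children, ordered from left to right. We attach a loop at the root, and regard the root as its own parent. A \emph{toppling} at a vertex $v$ consists of the following steps.
\begin{enumerate}
\item Choose $k+1$ of the chips at $v$.
\item Send the $(p+1)$'th smallest of them to the parent of $v$.
\item Send the other $k$ to the children of $v$, in increasing order from left to right.
\end{enumerate}
For $k=2$, chips $a<b<c$ thus go to the left child, the parent and the right child respectively.

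Let $N_h = 1 + k + \dots + k^{h-1}$. We fix $\ell \geq 2$, place chips labeled $1,\dots,N$ at the root, where $N = N_\ell$, and topple until no vertex has $k+1$ chips. The resulting labeled configuration is called an \emph{outcome}. The \emph{height} of a vertex of depth $d$ is $\ell-d$, so the root has height $\ell$. A sequence of vertices is \emph{legal} if each one has at least $k+1$ chips when its turn comes. Legality does not depend on the labels.

\begin{defn}
For $2 \leq h \leq \ell$, an \emph{$h$-pass} topples every vertex of height $h$ once, then every vertex of height $h+1$ once, and so on, ending with the root. The \emph{standard schedule} consists of stages $h = \ell, \ell-1, \dots, 2$ in this order, where stage $h$ is made up of $N_{h-1}$ consecutive $h$-passes.
\end{defn}

The unlabeled facts in the next proposition are known; see~\cite{BLS,MN,IL}. We include a proof because we need them in terms of passes.

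\begin{prop}
\label{prop:basic}
\leavevmode
\begin{enumerate}
\item Suppose every vertex of height $h$ has at least $k+1$ chips, and every higher vertex has at least one. Then an $h$-pass is legal. Its net effect on chip counts is to move one chip from each vertex of height $h$ to each of its children.
\item The standard schedule is legal. When stage $h$ begins, each vertex of height $h$ has $N_h$ chips. At the end, each vertex of positive height has one chip.
\item Let $\sigma$ be a legal sequence in which each vertex $v$ occurs $\sigma_v$ times. Then $v$ occurs at least $\sigma_v$ times in the standard schedule. Deleting the first $\sigma_v$ occurrences of every $v$ from that schedule gives a legal continuation of $\sigma$ which ends the game.
\end{enumerate}
\end{prop}

\begin{proof}
In an $h$-pass, a vertex of height greater than $h$ receives $k$ chips from its children, topples, and receives one chip from its parent. A vertex of height $h$ topples and receives one chip from its parent. This proves (1). Since $N_h = kN_{h-1}+1$, (2) follows by induction on the stage.

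For (3), suppose that $v$ is the first vertex about to topple more often in $\sigma$ than in the schedule. No neighbor of $v$ has exceeded its own count, so $v$ has no more chips than at the end of the schedule. This is a contradiction. Now consider an occurrence of a vertex $v$ which is not deleted. When we reach it, $v$ has toppled exactly as often as at the same point of the standard schedule, and every other vertex at least as often. Hence $v$ has enough chips.
\end{proof}

Consequently, every outcome is a bijection from the $N$ vertices of positive height to $[N] = \{1,\dots,N\}$. We call any such bijection a \emph{labeling}. Moreover, a vertex of height $h \geq 1$ topples exactly $N_1 + \dots + N_{h-1}$ times in every game. Let $Z_{k,\ell}$ be the number of outcomes.

\begin{thm}
\label{thm:count}
For every $k \geq 2$ there are constants $C > c > 1$ such that
\[
\frac{N!}{C^N} \leq Z_{k,\ell} \leq \frac{N!}{c^N} \qquad \text{for all } \ell \geq 2.
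\]
In particular, $\log Z_{k,\ell} = N \log N - \Theta(N)$.
\end{thm}

The upper bound is easy, and bounds of this kind appear in~\cite{IKL,IL}. The new part is the lower bound.

To state the other results, we take $k=2$. Vertices are written as words in the letters $L$ and $R$, and $|v|$ is the depth of $v$. Let $T_v$ be the subtree consisting of $v$ and its descendants. Given a labeling $\pi$, let $x_v(t) = x^\pi_v(t)$ be the number of chips in $T_v$ with label at most $t$. The ballot conjecture says that every outcome satisfies $x_{vR}(t) \leq x_{vL}(t)$ for all $v$ and $t$.

\begin{thm}
\label{thm:counter}
For every $\ell \geq 5$ there is an outcome with $x_R(9) = 5$ and $x_L(9) \leq 4$. Hence the ballot conjecture is false.
\end{thm}

The statement becomes true if each chip is counted with a multiplicity, namely the number of consecutive left steps, or right steps, with which the path from $v$ to the chip begins.

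\begin{thm}
\label{thm:weighted}
Every outcome satisfies, for all $v$ and $t$,
\begin{equation}
\label{wb}
\sum_{j \geq 1} x_{vR^j}(t) \leq \sum_{j \geq 1} x_{vL^j}(t).
\end{equation}
\end{thm}

At large scales, there is no further restriction.

\begin{thm}
\label{thm:converse}
For every $d \geq 1$ and $\delta > 0$ there are $\eta > 0$ and $\ell_0$ with the following property. Let $\ell \geq \ell_0$, and let $\pi$ be a labeling which satisfies \eqref{wb} up to an additive error $\eta N$, for all $|v| < d$ and all $t$. Then there is an outcome $\rho$ such that
\[
|x^\rho_v(t) - x^\pi_v(t)| \leq \delta N \qquad \text{for all } |v| \leq d \text{ and all } t.
\]
\end{thm}

\section{Passes and the number of outcomes}
\label{sec:count}

This section contains the proof of \cref{thm:count}. All implied constants depend only on $k$.

We would like to divide the chips at each vertex almost arbitrarily among its children. The difficulty is that every toppling also sends a chip upwards, where it mixes with chips from other subtrees. We therefore leave a few \emph{separators} at each vertex, chosen so that they are the only chips ever sent upwards and so that they always come back.

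\subsection{Splitting a set of chips}

Let $K \geq k$ and $B \geq 1$, and consider a set of $kKB+K$ chips. For $1 \leq j \leq K+k-1$, let
\[
I_j = \{ i \in [k] \mid i \leq j \leq i+K-1 \}.
\]
List the chips in increasing order, and cut the list into consecutive \emph{blocks} numbered $1,\dots,K+k-1$ and single chips $s_1,\dots,s_K$, the separators. Block $j$ has $B\,|I_j|$ chips, and $s_j$ comes immediately after block $j+p-1$.

A \emph{split} is a way of giving, for each $j$, exactly $B$ chips of block $j$ to each child $i \in I_j$. Thus child $i$ receives $KB$ chips, $B$ from each of the blocks $i, \dots, i+K-1$.

\begin{lem}
\label{lem:split}
In any split, let $y_i(r)$ be the $r$'th smallest chip given to child $i$. Then, for $1 \leq r \leq KB$ and $j = \ceil{r/B}$,
\[
y_1(r) < \dots < y_p(r) < s_j < y_{p+1}(r) < \dots < y_k(r).
\]
The logarithm of the number of splits is at least
\[
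(K-k+1)\bigl(kB \log k - k \log (kB+1)\bigr).
\]
\end{lem}

\begin{proof}
The chip $y_i(r)$ lies in block $i+j-1$, and $s_j$ lies between blocks $j+p-1$ and $j+p$. This gives the inequalities. Each of the blocks $k, \dots, K$ can be distributed in $(kB)!/(B!)^k$ ways. This number is the largest of at most $(kB+1)^k$ multinomial coefficients whose sum is $k^{kB}$.
\end{proof}

\begin{eg}
Take $k=K=2$, $B=1$ and chips $1,\dots,6$. The blocks are $\{1\}$, $\{3,4\}$, $\{6\}$, and the separators are $2$ and $5$. The two splits are realized by toppling $(1,2,4)$ and $(3,5,6)$, or by toppling $(1,2,3)$ and $(4,5,6)$.
\end{eg}

\subsection{Realizing all splits simultaneously}

We first fix the parameters. Choose $A$ with $A+k+1 \leq A\sqrt{k}$, and then $H \geq 2$ such that
\begin{equation}
\label{defH}
N_h - A k^{h/2} \geq (k+1) k^{h/2} \qquad \text{for all } h > H.
\end{equation}
Assume that $\ell > H$. Put $n_\ell = N$, and for $h = \ell, \dots, H+1$ define
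\[
K_h = \floor{k^{h/2}}, \qquad
B_h = \left\lfloor \frac{n_h - K_h}{kK_h} \right\rfloor, \qquad
n_{h-1} = K_h B_h.
\]
Put also $r_h = n_h - k n_{h-1}$ and $e_h = N_h - n_h$. Then $K_h \leq r_h < (k+1)K_h$, and
\begin{equation}
\label{deficit}
e_h + r_h = k e_{h-1} + 1.
\end{equation}
Since $e_\ell = 0$, downward induction and the choice of $A$ give
\[
0 \leq e_h \leq A k^{h/2} \qquad \text{for } H \leq h \leq \ell.
\]
By \eqref{defH}, we have $B_h \geq 1$. Note also that $K_h \geq k$ and $B_h = O(k^{h/2})$.

We now assign a set $S_v$ of $n_h$ chips to every vertex $v$ of height $h \geq H$, starting with $S_v = [N]$ at the root. If $h > H$, set aside the $r_h - K_h$ largest chips of $S_v$. Choose any split of the other chips, with parameters $K_h$ and $B_h$, and let the sets given to the children be their sets $S_w$. The chips set aside and the separators $s_j(v)$ are the $r_h$ \emph{residents} of $v$. The following observation is crucial: the rank of $s_j(v)$ in $S_v$ depends only on $j$ and on the height of $v$.

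\begin{lem}
\label{lem:realize}
For every choice of splits, we can reach the configuration in which each vertex of height greater than $H$ holds exactly its residents, and each vertex $v$ of height $H$ holds $S_v$.
\end{lem}

\begin{proof}
Let $h > H$. Suppose that each vertex $v$ of height $h$ holds $S_v$ and each higher vertex holds its residents, as is the case initially for $h = \ell$. For each $r \in [n_{h-1}]$, we perform one $h$-pass as follows.

Every vertex $v$ of height $h$ topples the $r$'th smallest chips of the sets assigned to its children, together with $s_j(v)$, where $j = \ceil{r/B_h}$. By \cref{lem:split}, these $k$ chips go to the correct children, and $s_j(v)$ goes to the parent of $v$.

A vertex $w$ of height $h+1$ has now received $s_j(v)$ from each of its children $v$. These chips all have the same rank $r'$ in their sets $S_v$. Let $w$ topple them together with its own separator $s_{j'}(w)$, where $j' = \ceil{r'/B_{h+1}}$. By \cref{lem:split} applied at $w$, each $s_j(v)$ returns to $v$, and $s_{j'}(w)$ goes to the parent of $w$.

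The index $j'$ is the same for all $w$ of height $h+1$, so the argument repeats at height $h+2$, and so on. The separator used at the root stays there. Thus, at the end of the pass, every separator is back in its place, and every vertex of height $h-1$ has received the $r$'th smallest chip of its set. After $n_{h-1}$ passes, our hypothesis holds with $h-1$ in place of $h$.
\end{proof}

Let $\mathcal{X}$ be the set of configurations obtained in \cref{lem:realize}.

\begin{lem}
\label{lem:many}
We have $\log |\mathcal{X}| \geq N \log N - O(N)$.
\end{lem}

\begin{proof}
In such a configuration, $S_v$ is the set of chips at $v$ and its descendants. So different choices of splits give different configurations. We have
\[
(K_h-k+1)\,kB_h = k n_{h-1} - O(B_h) = N_h - O(k^{h/2}).
\]
By \cref{lem:split}, the logarithm of the number of splits at a vertex of height $h$ is therefore at least $N_h \log k - O(h k^{h/2})$. There are $k^{\ell-h}$ such vertices, and $k^{\ell-h} N_h = N - N_{\ell-h}$. Summing over $H < h \leq \ell$ gives
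\[
\log |\mathcal{X}| \geq \ell N \log k - O(N) - O\Bigl( k^\ell \sum_{h \geq 1} h k^{-h/2} \Bigr).
\]
The result follows because $N < k^\ell \leq kN$.
\end{proof}

\subsection{Finishing the game}

We make no attempt to control the labels in the rest of the game. It is enough to know that few topplings remain.

\begin{lem}
\label{lem:fibers}
There is a map sending each configuration in $\mathcal{X}$ to an outcome reachable from it, such that every outcome has at most $e^{O(N)}$ preimages.
\end{lem}

\begin{proof}
All members of $\mathcal{X}$ have the same chip counts. We finish each of them by the same sequence of vertices, choosing the chips arbitrarily. For $h = \ell, \dots, H+1$, perform $e_{h-1}$ consecutive $h$-passes. Then perform stages $H, \dots, 2$ of the standard schedule.

We check that this sequence is legal. For $h > H$, a vertex of height $h$ holds $r_h+e_h$ chips when the $h$-passes begin. By \eqref{deficit} and \cref{prop:basic}(1), these passes are legal. They leave one chip at the vertex, and add $e_{h-1}$ chips to each child. Finally, each vertex of height $H$ holds $n_H+e_H = N_H$ chips, as at the start of stage $H$.

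Since $H$ depends only on $k$, there are $O(k^{h/2})$ $h$-passes for every $h \geq 2$. Each consists of $O(k^{\ell-h})$ topplings. During these passes, every vertex of height at least $h-1$ holds $O(k^{h/2})$ chips. To undo a toppling, it suffices to say which chip was received by each of its $k+1$ recipients. For a toppling in an $h$-pass, there are $e^{O(h)}$ possibilities. Undoing the whole sequence, we see that the logarithm of the number of preimages is at most
\[
\sum_{h=2}^{\ell} O\bigl(k^{h/2} \cdot k^{\ell-h} \cdot h\bigr) = O(N). \qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{thm:count}]
For $\ell > H$, \cref{lem:many,lem:fibers} give $Z_{k,\ell} \geq N^N e^{-O(N)} \geq N!\, e^{-O(N)}$. The finitely many smaller values of $\ell$ are covered by increasing $C$.

For the upper bound, a vertex of height $2$ topples exactly once, and its children never topple. So the chips at its children increase from left to right in every outcome. There are $k^{\ell-2} \geq N/k^2$ vertices of height $2$, and hence $Z_{k,\ell} \leq N!/(k!)^{N/k^2}$.
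\end{proof}

\begin{rem}
Read the vertices in any fixed order, so that outcomes become permutations. By the theorem of Marcus and Tardos~\cite{MT}, only $e^{O(N)}$ permutations of $[N]$ avoid a given pattern, where the constant depends on the pattern. By \cref{thm:count}, every fixed pattern therefore occurs in all but a vanishing fraction of the outcomes as $\ell \to \infty$. This answers the question on patterns in~\cite{IL} for large trees.
\end{rem}

\section{The ballot conjecture}
\label{sec:ballot}

From now on, $k=2$. Having fixed a threshold $t$, we call a chip \emph{low} if its label is at most $t$, and \emph{high} otherwise. The low chips in a toppling go first to the left child, then to the parent, and then to the right child. In particular, the root cannot send a low chip to $R$ without sending one to $L$. However, $L$ can give low chips back, and these can be used again.

\begin{proof}[Proof of \cref{thm:counter}]
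Take $t=9$, so that there are $9$ low chips and at least $22$ high chips. We begin with the following moves.
\begin{enumerate}
\item The root topples three high chips, ten times. Now $L$ and $R$ have ten high chips each.
\item The root topples three low chips, four times. It is left with one low chip, while $L$ and $R$ have four each.
\item The vertex $L$ topples two low chips with a high chip, twice. The root now has three low chips.
\item The root topples these three low chips.
\item The vertex $R$ topples one low chip with two high chips, five times.
\end{enumerate}
The low chips are now distributed as follows:
\[
\begin{array}{c|cccc}
\text{vertex} & \text{root} & L & LL & RL \\
\hline
\text{number of low chips} & 1 & 1 & 2 & 5
\end{array}
\]

We finish the game by the sequence in \cref{prop:basic}(3). The root has toppled $15 \leq N_{\ell-1}$ times, so its deleted occurrences all belong to stage $\ell$. Similarly, $R$ has toppled $5 \leq N_{\ell-2}$ times, so its deleted occurrences all belong to stage $\ell-1$. It follows that each remaining toppling of $L$ is followed by a toppling of the root in the same pass. Likewise, each remaining toppling of $RL$ is followed by a toppling of $R$ in the same pass.

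Whenever the root or $R$ topples, we include all of its low chips among the three chosen. We claim that the root has at most two low chips at these times, that $R$ has at most one, and that no low chip passes between them or enters $T_{RR}$.

Suppose this has been true so far. After its previous toppling, or after step (5), the root had at most one low chip. Since then it has received at most one from $L$ and none from $R$. So it sends a high chip to $R$, and keeps at most one low chip. After its previous toppling, $R$ had no low chip. Since then it has received at most one from $RL$, and none from its other neighbors. If there is such a chip, $R$ sends it back to $RL$. This proves the claim by induction.

Thus $T_R$ contains exactly five low chips in the outcome, and $T_L$ contains at most four.
\end{proof}

The proof of the weighted inequality keeps track of the chips that are given back.

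\begin{proof}[Proof of \cref{thm:weighted}]
Fix $t$ and a complete game. Let $a_v$, $b_v$ and $c_v$ be the numbers of topplings at $v$ which send a low chip to the left child, the parent and the right child respectively. Then $a_v \geq b_v \geq c_v$. Counting the low chips which cross the two edges below $v$, we get
\begin{align*}
a_v &= x_{vL}(t) + b_{vL} \leq x_{vL}(t) + a_{vL}, \\
c_v &= x_{vR}(t) + b_{vR} \geq x_{vR}(t) + c_{vR}.
\end{align*}
Vertices of depth at least $\ell-1$ never topple. Iterating the two inequalities therefore gives
\[
\sum_{j \geq 1} x_{vR^j}(t) \leq c_v \leq a_v \leq \sum_{j \geq 1} x_{vL^j}(t). \qedhere
\]
\end{proof}

\section{Outcomes at large scales}
\label{sec:large}

In this section, we prove \cref{thm:converse}. The idea is to choose a family of topplings for which the inequalities in the last proof are equalities along each leftmost and each rightmost path, and then to find a legal order for nearly all of them.

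The \emph{flattened order} on the vertices is the one in which $T_{vL}$ precedes $v$ and $v$ precedes $T_{vR}$, for every $v$.

\begin{proof}[Proof of \cref{thm:converse}]
Choose an integer $Q \geq 4/\delta$ and put $\varepsilon = 1/Q$. We will then choose a large integer $D \geq d+2$, a large multiple $M$ of $Q$, and $\ell_0$, in this order. Put
\[
\eta = 2^{-D}, \qquad E = 2^{\ell-D+1}.
\]
Below, $O(1)$ denotes a quantity bounded independently of $\ell$.

Divide $[N]$ into $Q$ intervals whose lengths differ by at most one. The \emph{color} of a chip is the interval containing it, and colors are ordered in the natural way.

For each $w$ of depth $d$, rearrange the labels of $\pi$ within $T_w$ so that they increase in flattened order. This does not change $x_v(t)$ for $|v| \leq d$. It can only increase $x_{wL^i}(t)$ and decrease $x_{wR^i}(t)$. The hypothesis is therefore preserved, and we may assume that $\pi$ has this form.

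\smallskip
\noindent\emph{Step 1: a plan.}
Let $P_w$ be the multiset of colors in $T_w$ under $\pi$. For $|v| \leq D$, define the multisets
\[
A_v = \biguplus_{j=1}^{D-|v|} P_{vL^j}, \qquad
C_v = \biguplus_{j=1}^{D-|v|} P_{vR^j}.
\]
They are empty if $|v| = D$. For $|v|<D$, both have size
\[
F_v = 2^{\ell-|v|} - 2^{\ell-D} - (D-|v|).
\]
In a complete game, $v$ topples $2^{\ell-|v|} - (\ell-|v|) - 1$ times, which is less than $F_v+E$.

Consider the \emph{ideal flow} in which each $v$ with $|v|<D$ sends the colors $A_v$ to $vL$ and the colors $C_v$ to $vR$. To its parent, it sends $C_v$ if it is a right child, and $A_v$ otherwise. Since
\[
A_v = P_{vL} \uplus A_{vL}, \qquad C_v = P_{vR} \uplus C_{vR},
\]
the net flow into $T_w$ is exactly $P_w$ for $1 \leq |w| \leq D$. Hence the ideal flow leaves a nonnegative number of chips of each color at every vertex.

List $A_v$ and $C_v$ in weakly increasing order as $\alpha_1, \alpha_2, \dots$ and $\gamma_1, \gamma_2, \dots$. If $|v| \geq d$, then $\alpha_i \leq \gamma_i$ for all $i$, because $\pi$ is increasing on $T_v$. In this case, we pair $\alpha_i$ with $\gamma_i$.

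Suppose $|v|<d$. The terms on the right of \eqref{wb} at depths greater than $D$ add up to less than $2^{\ell-D}$, and $\eta N < 2^{\ell-D}$. So, for any color, the number of entries of $C_v$ up to that color exceeds the corresponding number for $A_v$ by at most $E$. Therefore $\alpha_i \leq \gamma_{i+E}$ for $i \leq F_v - E$. In this case, we pair $\alpha_i$ with $\gamma_{i+E}$ and drop the unpaired entries.

For each pair $(\alpha,\gamma)$ at $v$, we plan one toppling at $v$. Its chips have colors $(\alpha,\gamma,\gamma)$ if $v$ is a right child, and $(\alpha,\alpha,\gamma)$ otherwise. Since $\alpha \leq \gamma$, such a toppling sends the colors in the intended directions. The planned topplings produce the ideal flow, except that each vertex of depth less than $d$ sends $E$ fewer chips in each direction. So if the whole plan were executed formally, allowing negative counts, each color would end with a count of at least $-3E$ at vertices of depth at most $d$, and at least $0$ elsewhere.

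\smallskip
\noindent\emph{Step 2: a legal order.}
The \emph{type} of a planned toppling is its vertex together with its triple of colors. There are $O(1)$ types. A \emph{batch} contains $\floor{m/M}$ topplings of each type that is planned $m$ times. We wish to execute $(1-\varepsilon)M$ batches.

After $i \leq (1-\varepsilon)M$ batches, the change in any color count is $i/M$ times its change under the whole plan, up to $O(1)$. At a vertex other than the root, the count has thus dropped by at most $3E+O(1)$ if the depth is at most $d$, and by $O(1)$ otherwise. At the root, it has dropped by at most $(1-\varepsilon)N/Q + 3E + O(1)$.

A vertex topples at most $2^\ell/M$ times in one batch. So, for large $\ell$, all the batches can be executed provided we first arrange the following for every color:
\begin{enumerate}
\item each vertex of depth $j$, for $1 \leq j < D$, holds at least $z_j$ chips of that color, where $z_j = 2^{\ell+2}/M + 3E$ if $j \leq d$ and $z_j = 2^{\ell+2}/M$ otherwise;
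\item the root holds at least $(1-\varepsilon)N/Q + 2^{\ell+2}/M + 3E$ chips of that color.
\end{enumerate}

We obtain (1) by passes. Given $j$ and a color, let $r$ be least with $2^r-1 \geq z_j$. Take $2^{j+r}-1$ chips of that color at the root, and run the first $j$ stages of the standard schedule for a pile of this size, ignoring all other chips. By \cref{prop:basic}(2), this puts $2^r-1$ of them at every vertex of depth $j$.

For large $\ell$, this uses at most $2^{j+2}z_j$ chips. Summing over $j$, the number of chips of each color used is at most
\[
2^{D+4} \cdot \frac{2^\ell}{M} + 3 \cdot 2^{d+3} E.
\]
Choose $D$, and then $M$, so large that this quantity plus $2^{\ell+2}/M+3E$ is less than $\varepsilon N/(2Q)$. Then (2) holds as well for large $\ell$.

We carry out these preparations, then the batches, and then finish the game arbitrarily. Let $\rho$ be the outcome.

\smallskip
\noindent\emph{Step 3: the error.}
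There is nothing to prove at the root. Let $1 \leq |v| \leq d$, let $u$ be the parent of $v$, and suppose first that $t$ is the largest label of some color. Then $x_v^\rho(t)$ is the net number of low chips sent from $u$ to $v$ during the game.

In the ideal flow, this number is $x_v^\pi(t)$. In the plan, it differs from $x_v^\pi(t)$ by at most $E$. The batches therefore contribute $x_v^\pi(t)$ up to an error of $\varepsilon N+E+O(1)$.

Outside the batches, each $w \in \{u,v\}$ topples at most
\[
F_w + E - (1-\varepsilon)(F_w-E) + O(1) \leq \varepsilon N + 2E + O(1)
\]
times. Each of these topplings at $u$ adds at most one to the net number, and each at $v$ subtracts at most one. Hence
\[
|x_v^\rho(t) - x_v^\pi(t)| \leq 2\varepsilon N + 3E + O(1).
\]
For an arbitrary $t$, the error increases by at most $\ceil{N/Q}$. Since $\varepsilon = 1/Q \leq \delta/4$ and $3E < \varepsilon N/2$, the total is at most $7\delta N/8 + O(1)$. This is at most $\delta N$ for large $\ell$, as required.
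\end{proof}

\begin{eg}
The ballot property can fail by a positive fraction of all the chips. Let $\Lambda$ be the set of vertices of positive height in $T_{LL} \cup (T_R \setminus T_{RRRR})$. Give the labels $1,\dots,|\Lambda|$ to $\Lambda$ in flattened order, and the remaining labels to the remaining vertices in flattened order.

This labeling is increasing on $T_L$ and on $T_R$, so \eqref{wb} holds away from the root. At the root, the left side of \eqref{wb} is zero until all of $T_{LL}$ is low. From then on, the right side is at least $\frac34 2^\ell - O(\ell)$. The left side is at most
\[
\left( \frac{7}{16} + \frac{3}{16} + \frac{1}{16} \right) 2^\ell = \frac{11}{16}\, 2^\ell
\]
until all of $T_L$ is low, and after that \eqref{wb} is trivial. So \eqref{wb} holds for large $\ell$.

By \cref{thm:converse}, there are outcomes in which the $|\Lambda|$ smallest chips occupy a fraction $1/2+o(1)$ of the left subtree and a fraction $7/8+o(1)$ of the right subtree.
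\end{eg}

\end{document}
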